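\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathtools,booktabs,hyperref}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\X}{X}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\AU}{AU}
\DeclareMathOperator{\ASp}{ASp}
\DeclareMathOperator{\AGSp}{AGSp}
\DeclareMathOperator{\AO}{AO}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
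\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\allowdisplaybreaks

\title[Derangements in affine classical groups over local rings]{Derangements in affine classical groups\\ over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\OO$ be a complete discrete valuation ring with uniformiser $\pi$ and finite residue field. We determine the proportion of derangements in the affine linear, unitary, symplectic and orthogonal groups over $\OO/\pi^r\OO$, for every $r$. The case $r=1$ consists of the formulas of Spiga and Anzanello. Over $\OO$ itself the answers have a closed form.

We also treat the affine group of symplectic similitudes over $\OO$. This gives, in every dimension, the density of primes at which a point of an abelian variety has order prime to $\ell$, when the associated Galois group is as large as possible. We compute the limit of this density as the dimension grows, answering a question of Jones and Rouse.
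\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{derangement} in a finite transitive permutation group $G$ is an element that moves every point. We write $\delta(G)$ for the number of derangements divided by $|G|$. Jordan showed that $\delta(G)>0$ when $G$ is non-trivial; see \cite{Serre} for the role of this quantity in arithmetic.

Exact values of $\delta(G)$ are known for few families. Spiga \cite{Spiga} proved that
\[
\delta(\AGL_m(q))=\sum_{j=1}^m(-1)^{j-1}q^{-j(j+1)/2}.
\]
Anzanello \cite[Theorem 1.1]{Anz} treated the other affine classical groups, using cycle indices and three identities that she conjectured and Fulman and Stanton \cite{FS25} proved. Her formulas are
\begin{equation}\label{anz}
\begin{aligned}
\delta(\AU_m(q))&=\frac{1-(-q)^{-m(m+3)/2}}{q+1},&
\delta(\ASp_{2m}(q))&=\frac{1-(-q)^{-m(m+2)}}{q+1},\\
\delta(\AO_{2m+1}(q))&=\frac12+\frac{(-1)^{m-1}}{2q^{(m+1)^2}},&
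\delta(\AO^\pm_{2m}(q))&=\frac12\pm\frac{(-1)^{m-1}}{2q^{m(m+1)}}.
\end{aligned}
\end{equation}

The affine groups that arise from division points of abelian varieties are defined over $\Z/\ell^r\Z$ and $\Z_\ell$. Here much less has been computed. Jones and Rouse \cite{JR} obtained the values needed for one-dimensional tori and elliptic curves, but only bounds for abelian surfaces. Lombardo and Perucca \cite{LP} proved that the resulting densities are always rational, and showed how to compute them for all elliptic curves.

In this paper we solve the problem over such rings in all dimensions. Let $\OO$ be a complete discrete valuation ring with uniformiser $\pi$ and residue field $\F_q$, and let $R=\OO/\pi^r\OO$ with $r\ge1$. Examples are $\Z/p^r\Z$ and $\F_q[z]/(z^r)$. The classical groups over $R$ are described in Section \ref{sec:prelim}. The only restriction on $q$ is that it is odd for $\Or_{2m+1}$. Throughout, we put
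\[
t=1/q,\qquad Q=t^2,\qquad (y;x)_k=\prod_{i=0}^{k-1}(1-yx^i),\qquad (y)_k=(y;Q)_k,
\]
and we write $\qb{n}{k}_x$ for the Gaussian binomial coefficient. We need two families of polynomials:
\begin{align}
P_j(z;x)=P_j^{(r)}(z;x)&=\sum_{j=k_0\ge k_1\ge\dots\ge k_{r-1}\ge0}\ \prod_{i=1}^{r-1}\qb{k_{i-1}}{k_i}_x z^{k_i}x^{k_i^2},\label{defP}\\
W_j=W_j^{(r)}&=(Q)_j\sum_{2j=k_0\ge k_1\ge\dots\ge k_r=0}\ \prod_{i=1}^{r}\frac{t^{k_i(k_i+3)/2}}{(Q)_{\lfloor (k_{i-1}-k_i)/2\rfloor}}.\label{defW}
\end{align}
The first is a finite form of the multiple sum in the Andrews--Gordon identities. Our main result is the following.

\begin{thm}\label{main}
For all $m,r\ge1$ we have:
\begin{enumerate}
\item $\displaystyle\delta(\AGL_m(R))=\sum_{j=1}^m(-1)^{j-1}t^{j(j+1)/2}P_j(t;t)$;
\item $\displaystyle\delta(\AU_m(R))=\frac{1}{1+t}\sum_{j=1}^m(-t)^{j(j+1)/2}\bigl((-t)^{j+1}-1\bigr)P_j(-t^2;-t)$;
\item $\displaystyle\delta(\ASp_{2m}(R))=\frac1{1+t}\sum_{j=1}^m(-1)^{j-1}t^{j^2}\bigl(W_j+t^{2j+1}P_j(t^3;Q)\bigr)$;
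\item $\displaystyle\delta(\AO_{2m+1}(R))=1-\frac12\sum_{j=0}^m(-1)^jt^{j^2}\bigl(P_j(t;Q)+t^{2j+r}P_j(t^3;Q)\bigr)$;
\item $\displaystyle\begin{aligned}[t]\delta(\AO^\pm_{2m}(R))=1&-\frac12\sum_{j=0}^m(-1)^jt^{j^2}P_j(t;Q)-\frac{t^r}2\sum_{j=0}^{m-1}(-1)^jt^{j(j+2)}P_j(t^3;Q)\\&\pm\frac{(-1)^{m-1}}2\,t^{m(m+1)}P_m(t;Q).\end{aligned}$
\end{enumerate}
\end{thm}

When $r=1$ we have $P_j=W_j=1$. Then (1) is Spiga's formula, and (2)--(5) telescope to \eqref{anz}. Since $1-\delta$ is multiplicative on direct products, the theorem also applies to products of local rings, such as $\Z/N\Z$.

For an affine group $G$ over $\OO$, let $\delta(G)$ be the Haar measure of the set of elements without fixed points on the natural module. Here the sums collapse again.

\begin{thm}\label{adic}
For all $m\ge1$ we have:
\begin{enumerate}
\item $\displaystyle\delta(\AGL_m(\OO))=t-(-1)^m\frac{t^{(m+1)(m+2)/2}}{(t^2;t)_m}$;
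\item $\displaystyle\delta(\AU_m(\OO))=\frac1{1+t}\Bigl(t+t^4+\frac{(-t)^{(m+1)(m+2)/2}\,(1-(-t)^{m+3})}{(t^3;-t)_m}\Bigr)$;
\item $\displaystyle\delta(\ASp_{2m}(\OO))=\frac1{1+t}\Bigl(t+t^3-(-1)^m\frac{t^{(m+1)^2}(1-t^{2m+4})}{(1-t^2)(t^5)_m}\Bigr)$;
\item $\displaystyle\delta(\AO_{2m+1}(\OO))=\frac12\Bigl(1+t-(-1)^m\frac{t^{(m+1)^2}}{(t^3)_m}\Bigr)$;
\item $\displaystyle\delta(\AO^\pm_{2m}(\OO))=\frac12\Bigl(1+t-(-1)^m\frac{t^{(m+1)^2}\pm t^{m(m+1)}}{(t^3)_m}\Bigr)$.
\end{enumerate}
\end{thm}

The cases $m=1,2$ of (1) are the Jones--Rouse densities for the multiplicative group and for a generic elliptic curve. For a generic abelian variety the relevant group is $\AGSp_{2m}(\OO)=\OO^{2m}\rtimes\GSp_{2m}(\OO)$. For $0\le h\le n\le m$, define
\begin{equation}\label{gw}
\gamma_{m,n}=\frac{(-1)^{m-n}Q^{\binom{m-n+1}2}}{(Q)_{m-n}(Q)_n},\qquad
w_{n,h}=(-1)^ht^{h(h+1)}(1-t^{4h+3})\frac{(t)_h(t)_{n-h}(Q)_{n+h+1}}{(Q)_{h+1}(Q)_{n-h}(t^3)_{n+h+1}}.
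\end{equation}

\begin{thm}\label{gsp}
For every $m\ge1$, the quantity $1-\delta(\AGSp_{2m}(\OO))$ equals
\[
F_m(q)\coloneqq\frac{q-2}{q}\Bigl(1+(-1)^m\frac{t^{(m+1)(m+2)/2}}{(t;t)_{m+1}}\Bigr)+\sum_{0\le h\le n\le m}\frac{\gamma_{m,n}\,w_{n,h}}{q^{(h+1)(2h+1)}-1}.
\]
Moreover,
\[
\lim_{m\to\infty}F_m(q)=\frac{q-2}q+\frac{q-1}q\sum_{h=0}^\infty\frac{(-1)^ht^{h(h+1)}(1-t^{4h+3})(t)_h}{(Q)_{h+1}\,(q^{(h+1)(2h+1)}-1)}.
\]
\end{thm}

\begin{coro}\label{abvar}
Let $A$ be an abelian variety of dimension $m$ over a number field $L$, and let $\ell$ be a prime. Let $\alpha\in A(L)$ have Zariski dense orbit under multiplication by $\ell$. Suppose that the Galois group acts on the tree of $\ell$-power division points of $\alpha$ as the full group $\AGSp_{2m}(\Z_\ell)$. Then the primes of $L$ modulo which $\alpha$ has order prime to $\ell$ have density $F_m(\ell)$.
\end{coro}

For $\ell=2$ the formulas give
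\[
F_1(2)=\frac{11}{21},\qquad F_2(2)=\frac{1205515}{2064321}=0.583976\ldots,\qquad \lim_{m\to\infty}F_m(2)=0.581933\ldots.
\]
The first value is due to Jones and Rouse, who placed the second between $0.579$ and $0.586$ by machine computation. They asked \cite[Question 1.3]{JR} whether the limit exists and what it is. Achter proved its existence in an appendix to \cite{JR}. To our knowledge its value has remained open.

Our proofs use Möbius inversion to express $\delta$ through moments of the module of fixed vectors. We then evaluate the resulting sums with Bailey's lemma. Several ingredients have precedents. Rudvalis and Shinoda used Möbius inversion over fields, and we rely on their formulas as recorded in \cite{FS16}. Moments of this kind have been computed in large dimension by Garton \cite{Garton} and by Lipnowski, Sawin and Tsimerman \cite{LST} for symplectic similitudes, and by Lee and Yu \cite{LY} for orthogonal groups. The last two papers also compare the group with its Lie algebra in the limit; Lemma \ref{transfer} is a comparison of this type that is exact in each dimension. For orthogonal groups, Proposition \ref{reduction} is an averaged form of the Markov property proved by Feng, Landesman and Rains \cite[Section 5]{FLR}. The link between such Markov chains and Bailey's lemma was found by Fulman \cite{Fulman}.

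\section{Preliminaries}\label{sec:prelim}

\subsection*{Group theory preliminaries}
Let $\X\in\{\GL,\U,\Sp,\Or\}$. If $\X=\U$, let $\OO'$ be the unramified quadratic extension of $\OO$. Otherwise let $\OO'=\OO$. Write $\F$ for the residue field of $\OO'$ and put $\tau=1/|\F|$. Reduction modulo $\pi$ is denoted by a bar.

Let $V$ be a free $\OO'$-module of rank $n$ with a perfect form $\langle\,,\rangle$. The form is Hermitian for $\U$, alternating for $\Sp$, and the polar form of a quadratic form for $\Or$. The groups $\X(\OO)$ and $\X(R)$ are the isometry groups of $V$ and $V/\pi^rV$. In the orthogonal case isometries preserve the quadratic form, and the sign is that of its reduction. For $\GL$ we take all automorphisms, and $\langle\,,\rangle$ is an auxiliary bilinear form. The affine groups are obtained by adjoining the translations.

Let $C(g)$ be the module of fixed vectors of $g$ on $V/\pi^rV$. The map $u\mapsto gu+v$ has a fixed point if and only if $v$ lies in the image of $g-1$, which has index $|C(g)|$. Hence, as in \cite[Lemma 3.1]{Garzoni},
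\begin{equation}\label{eta}
\eta(\X(R))\coloneqq1-\delta\bigl((V/\pi^rV)\rtimes\X(R)\bigr)=\E\,|C(g)|^{-1},
\end{equation}
where $g$ is uniform in $\X(R)$. By compactness, an affine map of $V$ has a fixed point if and only if it has one modulo every $\pi^r$. So the values of $\delta$ and $\eta$ over $\OO$ are the limits as $r\to\infty$. The same remarks apply to $\GSp$.

Table \ref{tab} attaches to each $\X$ a class of forms over $\F$, which we call \emph{admissible}. The admissible $a\times a$ matrices have index $q^{d(a)}$ in the group of all $a\times a$ matrices. The number $K(n,k)$ is the probability that a uniform admissible form on $\F^n$ has a radical of dimension $k$. These classical counts are collected in \cite{FG}.

\begin{table}[h]\centering
\caption{Admissible forms. In the last row $K(n,k)=0$ if $n-k$ is odd.}\label{tab}
\begin{tabular}{llcc}\toprule
$\X$&admissible forms&$d(a)$&$K(n,k)$\\\midrule
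$\GL$&bilinear&$0$&$t^{k^2}(t;t)_n^2\big/\bigl((t;t)_k^2\,(t;t)_{n-k}\bigr)$\\[3pt]
$\U$&skew-Hermitian&$a^2$&$t^{k^2}(Q)_n\big/\bigl((Q)_k\,(-t;-t)_{n-k}\bigr)$\\[3pt]
$\Sp$&symmetric&$\binom a2$&$t^{k(k+1)/2}(t;t)_n\big/\bigl((t;t)_k\,(Q)_{\lfloor(n-k)/2\rfloor}\bigr)$\\[3pt]
$\Or$&alternating&$\binom{a+1}2$&$t^{k(k-1)/2}(t;t)_n\big/\bigl((t;t)_k\,(Q)_{(n-k)/2}\bigr)$\\\bottomrule
\end{tabular}
\end{table}

Let $\mathfrak g$ be the set of endomorphisms $Y$ of $\bar V$ for which $(u,v)\mapsto\langle Yu,v\rangle$ is admissible. The groups above are smooth over $\OO$, with Lie algebra $\mathfrak g$ modulo $\pi$. Thus the reduction maps are onto, and for $s\ge1$ the kernel of $\X(\OO/\pi^{s+1})\to\X(\OO/\pi^s)$ is $1+\pi^s\mathfrak g$.

Let $u_1,\dots,u_a\in\bar V$ be independent, let $y_1,\dots,y_a\in\bar V$, and let $Y$ be uniform in $\mathfrak g$. Extending the $u_i$ to a basis, we see that
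\begin{equation}\label{rows}
\Pr(Yu_i=y_i\text{ for all }i)=\tau^{na}q^{d(a)}\quad\text{if the matrix }(\langle y_i,u_j\rangle)\text{ is admissible}.
\end{equation}

\subsection*{$q$-series preliminaries}
Sequences are indexed by the non-negative integers and vanish at negative indices. We put $1/(x;x)_k=0$ for $k<0$. For a base $x$ and a sequence $\psi$, define
\[
\Delta^x_j[\psi(k)]=\sum_{k=0}^j\frac{(-1)^kx^{\binom k2}}{(x;x)_k(x;x)_{j-k}}\,\psi(k).
\]
The finite $q$-binomial theorem states that $\Delta_j^x[y^k]=(y;x)_j/(x;x)_j$.

The next result is \cite[Theorems 2.1--2.5]{FS16}. We have grouped the terms of the double sums given there by $j=k+i$, or by $j=k+i+1$ for odd-dimensional fixed spaces in the symplectic case.

\begin{thm}[Rudvalis and Shinoda]\label{RS}
Let $g$ be uniform in $\X(\F_q)$ and let $\phi$ be any sequence. Write $\Delta_j=\Delta_j^Q$. Then $\E\,\phi(\dim\ker(g-1))$ is given as follows:
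\begin{align*}
\GL_m&:\ \sum_{j=0}^m(-1)^jt^{j(j+1)/2}\Delta^t_j[\phi(k)];\\
\U_m&:\ \sum_{j=0}^m(-t)^{j(j+1)/2}\Delta^{-t}_j[\phi(k)];\\
\Sp_{2m}&:\ \sum_{j=0}^m(-1)^jt^{j^2}\bigl(\Delta_j[Q^k\phi(2k)]-\Delta_{j-1}[Q^k\phi(2k+1)]\bigr);\\
\Or_{2m+1}&:\ \frac12\sum_{j=0}^m(-1)^jt^{j^2}\bigl(\Delta_j[\phi(2k)]+t^{2j}\Delta_j[\phi(2k+1)]\bigr);\\
\Or^\pm_{2m}&:\ \frac12\sum_{j=0}^m(-1)^jt^{j^2}\Delta_j[\phi(2k)]+\frac12\sum_{j=0}^{m-1}(-1)^jt^{j(j+2)}\Delta_j[\phi(2k+1)]\\
&\qquad\pm\frac{(-1)^m}2t^{m(m+1)}\Delta_m[\phi(2k)].
\end{align*}
\end{thm}

Fix a base $x$ and parameters $z,\rho$. Define sequences $\varepsilon_h$ and operators $\cB_z$, $\cC_{z,\rho}$ by
\begin{gather*}
\varepsilon_h(n)=\frac1{(x;x)_{n-h}(zx;x)_{n+h}},\qquad
(\cB_z\beta)_n=\sum_{k=0}^n\frac{z^kx^{k^2}}{(x;x)_{n-k}}\beta_k,\\
(\cC_{z,\rho}\beta)_n=\frac1{(zx/\rho;x)_n}\sum_{k=0}^n\frac{(\rho;x)_k(-1)^kx^{\binom k2}(zx/\rho)^k}{(x;x)_{n-k}}\beta_k.
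\end{gather*}
We use Bailey's lemma and the inversion formula for Bailey pairs \cite[Chapter 3]{Andrews86} in the following form.

\begin{lemma}\label{bailey}
Every sequence $\beta$ has a unique expansion $\beta=\sum_h\alpha_h\varepsilon_h$, with
\[
\alpha_h=(-1)^hx^{\binom h2}\frac{(1-zx^{2h})(z;x)_h}{(1-z)(x;x)_h}\sum_{k=0}^h(x^{-h};x)_k(zx^h;x)_k\,x^k\beta_k.
\]
Each $\varepsilon_h$ is an eigenvector of both $\cB_z$ and $\cC_{z,\rho}$. The eigenvalue is the $h$-th diagonal entry of the operator, which for $\cB_z$ is $z^hx^{h^2}$. In particular, $\cB_z$ and $\cC_{z,\rho}$ commute.
\end{lemma}

By \eqref{defP}, applying $\cB_z^{r-1}$ to the sequence $1/(x;x)_j$ gives $P^{(r)}_j(z;x)/(x;x)_j$. For $|z|,|x|<1$, only the component along $\varepsilon_0$ survives as $r\to\infty$. Hence
\begin{equation}\label{Plim}
\lim_{r\to\infty}P_j^{(r)}(z;x)=\frac1{(zx;x)_j}.
\end{equation}

\begin{lemma}\label{key}
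Let $\beta^0_k=1/((x;x)_k(\rho;x)_k)$ and $f(k)=(x;x)_k(\rho;x)_k(\cB_z^{r-1}\beta^0)_k$. Then
\[
\Delta_j^x\bigl[(zx/\rho)^kf(k)\bigr]=(zx/\rho;x)_j\,(\cC_{z,\rho}\cB_z^{r-1}\beta^0)_j=\frac{(zx/\rho;x)_j}{(x;x)_j}P_j(z;x).
\]
\end{lemma}
\begin{proof}
The first equality is the definition of $\cC_{z,\rho}$. The $q$-binomial theorem gives $(\cC_{z,\rho}\beta^0)_j=1/(x;x)_j$. The second equality follows because the two operators commute.
\end{proof}

\section{Reduction to the residue field}

For a partition $\lambda$ with $\lambda_1\le r$, let $a_1\ge\dots\ge a_r\ge0$ be its column lengths, and let $A_\lambda=\bigoplus_i\OO'/\pi^{\lambda_i}\OO'$. For a random $g$, let $M_\lambda$ be the expected number of injective homomorphisms $A_\lambda\to C(g)$.

\begin{lemma}\label{mobius}
For any distribution of $g$,
\[
\E\,|C(g)|^{-1}=\sum_{a_1\ge\dots\ge a_r\ge0}(-1)^{a_1}\tau^{\binom{a_1+1}2}M_\lambda\prod_{s=2}^r\qb{a_{s-1}}{a_s}_\tau\tau^{a_s^2+a_s}.
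\]
\end{lemma}
\begin{proof}
In the lattice of submodules of a finite module, the Möbius function $\mu(N',N)$ equals $(-1)^j\tau^{-\binom j2}$ if $N/N'\cong\F^j$ for some $j$, and it is $0$ otherwise. Therefore $|C|^{-1}=\sum_{N\le C}c(N)$, where for $N$ of rank $a$
\[
c(N)=\frac1{|N|}\sum_j\qb aj_{1/\tau}(-1)^j\tau^{-\binom j2-j}=\frac{(-1)^a\tau^{-\binom{a+1}2}(\tau;\tau)_a}{|N|}.
\]
The expected number of submodules of $C(g)$ isomorphic to $A_\lambda$ is $M_\lambda/|\Aut A_\lambda|$. It remains to substitute $|A_\lambda|=\tau^{-\sum a_s}$ and $|\Aut A_\lambda|=\tau^{-\sum a_s^2}\prod_s(\tau;\tau)_{a_s-a_{s+1}}$; see \cite[Chapter II, (1.6)]{Mac}.
\end{proof}

An injection $A_\lambda\to V/\pi^rV$ sends the $i$-th generator to $\pi^{r-\lambda_i}u_i$. Here $u_i\in V$ is determined modulo $\pi^{\lambda_i}$, and $\bar u_1,\dots,\bar u_{a_1}$ are independent. There are $\prod_{s\ge2}\tau^{-na_s}$ injections with given $\bar u_i$. The image lies in $C(g)$ if and only if
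\begin{equation}\label{fix}
gu_i\equiv u_i\pmod{\pi^{\lambda_i}}\quad\text{for all }i.
\end{equation}

For later use we allow similitudes in the next lemma. If $\X=\Sp$ and $\nu\in\OO^\times$, let $\X^\nu$ be the coset of $\Sp(\OO)$ consisting of the similitudes with multiplier $\nu$. For the other types, let $\nu=1$ and $\X^\nu=\X(\OO)$.

\begin{lemma}\label{lift}
Let $g$ be uniform in $\X^\nu$, conditioned on a value of $\bar g$ that fixes every $\bar u_i$. The probability of \eqref{fix} is $\prod_{s\ge2}\tau^{na_s}q^{d(a_s)}$ if
\begin{equation}\label{gram}
(\nu-1)\langle u_i,u_j\rangle\equiv0\pmod{\pi^{\min(\lambda_i,\lambda_j)}}\quad\text{for all }i,j,
\end{equation}
and it is $0$ otherwise.
\end{lemma}
\begin{proof}
Clearly \eqref{fix} implies \eqref{gram}, so assume \eqref{gram}. Let $s\ge1$. Condition on $g\equiv g_0\pmod{\pi^s}$, where $g_0\in\X^\nu$ satisfies $g_0u_i\equiv u_i$ modulo $\pi^{\min(s,\lambda_i)}$ for all $i$. For $i\le a_{s+1}$, write $g_0u_i=u_i+\pi^sy_i$. Modulo $\pi^{s+1}$ we have $g=(1+\pi^sY)g_0$ with $Y$ uniform in $\mathfrak g$. So the congruences persist to level $s+1$ exactly when $Y\bar u_i=-\bar y_i$ for all $i\le a_{s+1}$.

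We claim that the matrix $(\langle\bar y_i,\bar u_j\rangle)$ is admissible. There is nothing to check for $\GL$. In the other cases, expand $\langle g_0u_i,g_0u_j\rangle=\nu\langle u_i,u_j\rangle$ modulo $\pi^{s+1}$. By \eqref{gram}, this gives $\langle\bar y_i,\bar u_j\rangle+\langle\bar u_i,\bar y_j\rangle=0$. For $\Or$, expanding the quadratic form at $g_0u_i$ also gives $\langle\bar y_i,\bar u_i\rangle=0$. This proves the claim.

By \eqref{rows}, the step from $s$ to $s+1$ succeeds with probability $\tau^{na_{s+1}}q^{d(a_{s+1})}$. Multiplying over $s$ finishes the proof.
\end{proof}

The number of independent $a$-tuples in $\F^k$ is
\[
N_{k,a}=\tau^{-ka}\frac{(\tau;\tau)_k}{(\tau;\tau)_{k-a}}=(-1)^a\tau^{-\binom a2}(\tau^{-k};\tau)_a.
\]
We regard $K=(K(n,k))$ as an operator on sequences and define four more:
\begin{align*}
(Df)_k&=\tau^kf_k,&(\cS f)_a&=\sum_b\qb ab_\tau\tau^{b^2+b}q^{d(b)}f_b,\\
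(\cL f)_k&=\sum_a(-1)^a\tau^{\binom{a+1}2}N_{k,a}f_a,&(\cF f)_n&=\sum_a(-1)^a\tau^{\binom{a+1}2}q^{d(a)}\frac{(\tau;\tau)_n}{(\tau;\tau)_{n-a}}f_a.
\end{align*}
All of them are lower triangular. Let $\one$ be the constant sequence $1$.

\begin{lemma}\label{intertwine}
We have $K\cL=\cF$, $\cL\cS=D\cF$ and $\cL\one=D\one$. Consequently $\cF\cS=KD\cF$.
\end{lemma}
\begin{proof}
By \eqref{rows}, a given independent $a$-tuple lies in the left radical of a uniform admissible form with probability $\tau^{na}q^{d(a)}$. So $\sum_kK(n,k)N_{k,a}=N_{n,a}\tau^{na}q^{d(a)}$, which gives $K\cL=\cF$.

The $q$-Chu--Vandermonde sum \cite[(II.6)]{GR} with $c=0$ reads $\sum_i(\tau^{-l};\tau)_i(y;\tau)_i\tau^i/(\tau;\tau)_i=y^l$. Hence, for $b\le k$,
\begin{align*}
\sum_a(-1)^a\tau^{\binom{a+1}2}N_{k,a}\qb ab_\tau
&=(\tau^{-k};\tau)_b\,\tau^b\sum_i\frac{(\tau^{b-k};\tau)_i(\tau^{b+1};\tau)_i}{(\tau;\tau)_i}\tau^i\\
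&=(\tau^{-k};\tau)_b\,\tau^{b+(b+1)(k-b)}=(-1)^b\tau^{k-\binom{b+1}2}\frac{(\tau;\tau)_k}{(\tau;\tau)_{k-b}}.
\end{align*}
Multiplying by $\tau^{b^2+b}q^{d(b)}$ gives $\cL\cS=D\cF$. The case $b=0$ gives $\cL\one=D\one$.
\end{proof}

\begin{prop}\label{reduction}
Let $f=(KD)^{r-1}\one$ and $\phi(k)=\tau^kf(k)$. Then
\[
\eta(\X(R))=\E\,\phi(\dim\ker(\bar g-1)),
\]
where $\bar g$ is uniform in $\X(\F_q)$.
\end{prop}
\begin{proof}
Write $k=\dim\ker(\bar g-1)$. Lemma \ref{lift} with $\nu=1$ gives $M_\lambda=\E(N_{k,a_1})\prod_{s\ge2}q^{d(a_s)}$. By Lemma \ref{mobius}, $\eta(\X(R))=\E(\cL\cS^{r-1}\one)_k$. Lemma \ref{intertwine} gives $\cL\cS=DK\cL$, and so $\cL\cS^{r-1}\one=(DK)^{r-1}D\one=\phi$.
\end{proof}

In Sections \ref{sec:U}--\ref{sec:O}, $f$ and $\phi$ are the sequences of Proposition \ref{reduction} for the type under discussion.

\section{Affine linear and unitary groups}\label{sec:U}

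\begin{proof}[Proof of Theorem \ref{main}(1)--(2)]
For $\GL$, take $x=z=\rho=t$. By Table \ref{tab}, $KD$ becomes $\cB_z$ when we divide the $k$-th entry of each sequence by $(t;t)_k^2$. Also $zx/\rho=\tau$. So Lemma \ref{key} applies and gives $\Delta_j^t[\phi(k)]=P_j(t;t)$.

For $\U$, take $x=-t$, $z=-t^2$ and $\rho=t$. Then
\[
(Q)_k=(x;x)_k(\rho;x)_k,\qquad t^{k^2}\tau^k=z^kx^{k^2},\qquad zx/\rho=x^2=\tau.
\]
So $KD$ becomes $\cB_z$ after division by $(Q)_k$, and Lemma \ref{key} gives
\[
\Delta_j^{x}[\phi(k)]=\frac{1-x^{j+1}}{1-x}P_j(-t^2;-t).
\]
In both cases, substitute in Theorem \ref{RS} and apply Proposition \ref{reduction}. The term with $j=0$ equals $1$, so it disappears from $\delta=1-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adic}(1)--(2)]
By \eqref{Plim}, the two polynomials tend to $1/(t^2;t)_j$ and $1/(t^3;-t)_j$. Both claimed expressions vanish at $m=0$, and we argue by induction on $m$. After clearing denominators, the inductive step for (1) is $(1-t^{m+1})+t^{m+1}=1$. With $x=-t$, the step for (2) is
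\[
(1-x^{m+2})(1+x^{m+2})-x^{m+1}(1-x^{m+3})=1-x^{m+1}.\qedhere
\]
\end{proof}

\section{Affine symplectic groups}\label{sec:Sp}

In this section $\cB$ and $\cC$ have base $Q$. Put $\kappa(n)=1/(Q)_{\lfloor n/2\rfloor}$ and $\omega_k=t^{k(k+3)/2}$. After division by $(t;t)_n$, the operator $KD$ becomes
\[
(\cT\beta)(n)=\sum_{k=0}^n\kappa(n-k)\,\omega_k\,\beta(k).
\]
By \eqref{defW}, $W_j=(Q)_j(\cT^{r-1}\kappa)(2j)$.

The operator $\cT$ mixes even and odd indices, so we first split it into two Bailey operators. For sequences $\xi$ and $\zeta$, define a sequence $[\xi,\zeta]$ by
\[
[\xi,\zeta](2k)=(1-Q^{k+1})\xi_k+\zeta_{k-1},\qquad[\xi,\zeta](2k+1)=\xi_k+(1-t^3Q^k)\zeta_k.
\]

\begin{lemma}\label{split}
We have $\cT[\xi,\zeta]=[\cB_{t^3}\xi,\;Q\,\cB_{t^5}\zeta]$.
\end{lemma}
\begin{proof}
Put $Z_{2k}=\xi_k$ and $Z_{2k+1}=\zeta_k$, so that $[\xi,\zeta](n)=(1-t^{n+2})Z_n+Z_{n-1}$. Since $\omega_{k+1}=t^{k+2}\omega_k$, the coefficient of $\omega_kZ_k$ in $\cT[\xi,\zeta](n)$ is
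\[
(1-t^{k+2})\kappa(n-k)+t^{k+2}\kappa(n-k-1)=
\begin{cases}(1-t^{n+2})/(Q)_i&\text{if }n-k=2i,\\1/(Q)_i&\text{if }n-k=2i+1.\end{cases}
\]
So $\cT[\xi,\zeta](n)=(1-t^{n+2})Z'_n+Z'_{n-1}$, where $Z'_n=\sum_i\omega_{n-2i}Z_{n-2i}/(Q)_i$. Finally, $\omega_{2k}=t^{3k}Q^{k^2}$ and $\omega_{2k+1}=Q\,t^{5k}Q^{k^2}$.
\end{proof}

\begin{lemma}\label{initial}
Let
\[
\xi^0_k=\frac1{(1-Q)(Q)_k(t^3)_k},\qquad\zeta^0_k=\frac t{(1-Q)(Q)_k(t^3)_{k+1}}.
\]
Then $[\xi^0,\zeta^0](n)=1/(t;t)_n$ and $[\cC_{t^3,t}\,\xi^0,\,-t\,\cC_{t^5,t^3}\zeta^0]=\kappa$.
\end{lemma}
\begin{proof}
The first claim follows by substitution, using
\[
(t;t)_{2k}=(Q)_k(t)_k,\qquad(t;t)_{2k+1}=(1-t)(Q)_k(t^3)_k.
\]
For the second, partial fractions in $y$ give $\Delta_n^Q[Q^k/(1-yQ^k)]=1/(y)_{n+1}$. Subtracting the case $y=0$, we get
\[
\Delta^Q_n\Bigl[\frac{Q^{2k}}{1-yQ^k}\Bigr]=\frac1y\Bigl(\frac1{(y)_{n+1}}-1\Bigr).
\]
Taking $y=t$ and $y=t^3$ gives
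\[
(\cC_{t^3,t}\,\xi^0)_n=\frac1{t(Q)_{n+1}}\Bigl(\frac1{(t^3)_n}-1+t\Bigr),\qquad
-t(\cC_{t^5,t^3}\zeta^0)_n=\frac1{t(Q)_{n+1}}\Bigl(1-\frac1{(t^3)_{n+1}}\Bigr).
\]
The bracket of these two sequences equals $1/(Q)_n$ at both $2n$ and $2n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By Lemmas \ref{split} and \ref{initial}, $f(n)=(t;t)_n\beta(n)$, where
\[
\beta=[\xi,\zeta],\qquad\xi=\cB_{t^3}^{r-1}\xi^0,\qquad\zeta=(Q\cB_{t^5})^{r-1}\zeta^0.
\]
By Theorem \ref{RS} and Proposition \ref{reduction}, $\eta(\Sp_{2m}(R))=\sum_{j=0}^m(-1)^jt^{j^2}I_j$, where
\[
I_j=\sum_{k=0}^j\frac{(-1)^kQ^{\binom k2+2k}}{(Q)_{j-k}}\Bigl((t)_k\,\beta(2k)-t(1-Q^{j-k})(t)_{k+1}\,\beta(2k+1)\Bigr).
\]
We have
\[
1-Q^{k+1}-t(1-Q^{j-k})(1-tQ^k)=1-t+tQ^{j-k}(1-tQ^k).
\]
So the coefficient of $\xi_k$ in $I_j$ is
\[
(1-t)\frac{(-1)^kQ^{\binom k2}}{(Q)_{j-k}}\bigl(Q^{2k}(t)_k+tQ^jQ^k(t^3)_k\bigr).
\]
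The entry $\zeta_k$ occurs in $\beta(2k+1)$ and in $\beta(2k+2)$. Since $t(1-t^3Q^k)+Q^{k+2}=t$, its coefficient is
\[
-t(1-t)\frac{(-1)^kQ^{\binom k2+2k}(t^3)_k}{(Q)_{j-1-k}}.
\]
Comparing with the definition of $\cC$, we obtain
\[
(1+t)I_j=(Q)_j\,[\cC_{t^3,t}\,\xi,\,-t\,\cC_{t^5,t^3}\zeta](2j)+tQ^j(1-Q)(Q)_j(\cC_{t^3,t^3}\xi)_j.
\]
By Lemmas \ref{bailey}, \ref{split} and \ref{initial}, the bracket is the sequence $\cT^{r-1}\kappa$. So the first term is $W_j$. By Lemma \ref{key} with $z=\rho=t^3$, the second term is $t^{2j+1}P_j(t^3;Q)$. As $I_0=1$, the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adic}(3)]
Write $\kappa$ as a bracket. Its first component has initial entry $1/(1-Q)$. By Lemmas \ref{bailey} and \ref{split}, $\cT^{r-1}\kappa$ tends to $[\varepsilon_0/(1-Q),0]$, where $\varepsilon_0$ is taken with $z=t^3$. Together with \eqref{Plim}, this gives
\[
\lim_{r\to\infty}\bigl(W_j+t^{2j+1}P_j(t^3;Q)\bigr)=\frac{1-t^{2j+2}+(1-t^2)t^{2j+1}}{(1-t^2)(t^5)_j}.
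\]
The numerator equals $(1-t^{2j+2})(1-t^{2j+3})+t^{2j+1}(1-t^{2j+4})$. Hence the sum in Theorem \ref{main}(3) telescopes to the stated expression.
\end{proof}

\section{Affine orthogonal groups}\label{sec:O}

\begin{proof}[Proof of Theorem \ref{main}(4)--(5)]
Here $KD$ acts separately on even and on odd indices, and we use the base $Q$.

At the index $2k$ we divide by $(t;t)_{2k}=(Q)_k(t)_k$. The weight $t^{\binom{2k}2+2k}$ equals $t^kQ^{k^2}$, so $KD$ becomes $\cB_t$.

At the index $2k+1$ we divide by $(t;t)_{2k+1}=(1-t)(Q)_k(t^3)_k$. The weight is now $t\cdot t^{3k}Q^{k^2}$, so $KD$ becomes $t\cB_{t^3}$.

Apply Lemma \ref{key} with $z=\rho=t$ and with $z=\rho=t^3$. In both cases $zQ/\rho=Q$, and we find
\[
\Delta_j^Q[\phi(2k)]=P_j(t;Q),\qquad\Delta_j^Q[\phi(2k+1)]=t^rP_j(t^3;Q).
\]
Theorem \ref{RS} and Proposition \ref{reduction} now give both formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adic}(4)--(5)]
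The terms containing $t^r$ tend to $0$, and $P_j(t;Q)$ tends to $1/(t^3)_j$. It remains to note that, by induction on $m$,
\[
\sum_{j=0}^m\frac{(-1)^jt^{j^2}}{(t^3)_j}=1-t+\frac{(-1)^mt^{(m+1)^2}}{(t^3)_m}.\qedhere
\]
\end{proof}

\section{Affine groups of symplectic similitudes}

In this section $V$ is symplectic of rank $2m$, and $\cS$, $\cF$, $\cT$ are the operators of type $\Sp$. Fix $\nu\in\OO^\times$ with $\nu\ne1$, and let $c$ be the valuation of $\nu-1$. Let $g$ be uniform in the coset $\Sp^\nu$, and put $\eta_m(\nu)=\lim_{r\to\infty}\E\,|C(g)|^{-1}$.

\begin{prop}\label{coset}
If $c=0$, then $\eta_m(\nu)=\eta(\GL_m(\OO))$. If $c\ge1$, then
\[
\eta_m(\nu)=\sum_{0\le h\le n\le m}\gamma_{m,n}\,w_{n,h}\,t^{ch(2h+3)}.
\]
\end{prop}

\subsection{The moments}
For an alternating form $\theta$ on $\F_q^a$, put $\mu(\theta)=a-\frac12\operatorname{rank}\theta$. For $b\le a$, let $o_m(a,b)$ be the number of such forms that restrict to zero on a fixed subspace $\F_q^b$ and satisfy $\mu(\theta)\le m$.

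Choose a basis of $\F_q^a$ consisting of $l$ hyperbolic pairs and $l'$ vectors in the radical of $\theta$, so that $\mu(\theta)=l+l'$. The number of isometric embeddings of $(\F_q^a,\theta)$ in a non-degenerate symplectic space $\F_q^{2n}$ is
\begin{equation}\label{emb}
\prod_{i=0}^{l-1}(q^{2n-2i}-1)q^{2n-2i-1}\prod_{i=0}^{l'-1}(q^{2n-2l-i}-q^i)=q^{2na-\binom a2}\frac{(Q)_n}{(Q)_{n-\mu(\theta)}}.
\end{equation}
It is non-zero exactly when $\mu(\theta)\le n$.

\begin{lemma}\label{moments}
Let $r>c$. If $c=0$, then $M_\lambda$ is $1$ when $a_1\le m$ and $0$ otherwise. If $c\ge1$, then
\[
M_\lambda=o_m(a_1,a_{c+1})\prod_{s=2}^{c+1}q^{\binom{a_s}2}.
\]
\end{lemma}
\begin{proof}
Put $b=a_{c+1}$. Condition \eqref{gram} says that $\langle u_i,u_j\rangle\equiv0$ modulo $\pi^{\lambda_j-c}$ for $i<j\le b$. It forces $\bar u_1,\dots,\bar u_b$ to span a totally isotropic subspace.

Fix reductions $\bar u_1,\dots,\bar u_{a_1}$ with this property, and choose their lifts uniformly, one after another. The form is perfect and the $\bar u_i$ are independent. So, given the earlier lifts, $(\langle u_i,u_j\rangle)_{i<j}$ is uniform in $(\pi\OO)^{j-1}$ for each $j\le b$. Thus \eqref{gram} holds with probability
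\[
\prod_{j\le b}t^{(j-1)(\lambda_j-c-1)}=\prod_{s\ge c+2}t^{\binom{a_s}2}.
\]
By Lemma \ref{lift},
\[
M_\lambda=\prod_{s=2}^{c+1}q^{\binom{a_s}2}\sum_{\bar u}\Pr(\bar g\bar u=\bar u),
\]
where $\bar u$ runs over the independent $a_1$-tuples whose first $b$ members span a totally isotropic subspace.

By Witt's theorem, $\Sp_{2m}(q)$ is transitive on the independent tuples with a given Gram matrix. If $c\ge1$, then $\bar g$ is uniform in $\Sp_{2m}(q)$, so the sum is the number of orbits on these tuples. By \eqref{emb}, this is $o_m(a_1,b)$. If $c=0$, then $b=a_1$. The tuples exist exactly when $a_1\le m$, and $\bar g\bar u$ is then uniform among them. So the sum is $1$ or $0$ as claimed.
\end{proof}

The numbers $o_m(a,b)$ can be expanded in terms of products.

\begin{lemma}\label{transfer}
For $b\le a$,
\[
o_m(a,b)=q^{\binom a2}\sum_{a/2\le n\le m}\gamma_{m,n}\frac{(t;t)_{2n}}{(t;t)_{2n-a}}\cdot\frac{(q^{2n};Q)_b}{(q^{2n};t)_b}.
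\]
\end{lemma}
\begin{proof}
By the $q$-binomial theorem, $\sum_{n=0}^m\gamma_{m,n}(Q)_n/(Q)_{n-\mu}$ is $1$ if $\mu\le m$ and $0$ otherwise. Put $\mu=\mu(\theta)$ and sum over all $\theta$ that restrict to zero on $\F_q^b$.

By \eqref{emb}, the sum of $q^{2na-\binom a2}(Q)_n/(Q)_{n-\mu(\theta)}$ over these $\theta$ counts the independent $a$-tuples in $\F_q^{2n}$ whose first $b$ members span a totally isotropic subspace. This number is $0$ if $2n<a$. Otherwise it is
\[
N_{2n,a}\prod_{i=0}^{b-1}\frac{q^{2n-i}-q^i}{q^{2n}-q^i}=q^{2na}\frac{(t;t)_{2n}}{(t;t)_{2n-a}}\cdot\frac{(q^{2n};Q)_b}{(q^{2n};t)_b}.\qedhere
\]
\end{proof}

\subsection{A fixed multiplier: proof of Proposition \ref{coset}}
If $c=0$, the moments in Lemma \ref{moments} are those of $\GL_m(R)$, since that group is transitive on independent tuples. The claim then follows from Lemma \ref{mobius}.

Let $c\ge1$, and insert Lemmas \ref{moments} and \ref{transfer} into Lemma \ref{mobius}. The sum over $a_{c+2},\dots,a_r$ is $P^{(r-c)}_{b}(t;t)$ with $b=a_{c+1}$. By \eqref{Plim}, it tends to $1/(t^2;t)_b$. Therefore
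\begin{equation}\label{lie}
\eta_m(\nu)=\sum_{n=0}^m\gamma_{m,n}\bigl(\cF\cS^cf^{(n)}\bigr)_{2n},\qquad f^{(n)}_b=\frac{(q^{2n};Q)_b}{(q^{2n};t)_b\,(t^2;t)_b}\quad(b\le2n).
\end{equation}
Fix $n$. We expand $f^{(n)}$ in eigenvectors of $\cS$, using only entries of index at most $2n$.

After division of the $b$-th entry by $(t;t)_b(-t^2;t)_b$, the operator $\cS$ becomes $\cC_{t^3,-t^2}$ with base $t$. By Lemma \ref{bailey}, the sequence
\[
\sigma_j(b)=\frac{(t;t)_b(-t^2;t)_b}{(t;t)_{b-j}(t^4;t)_{b+j}}
\]
is an eigenvector of $\cS$ with eigenvalue $\omega_j=t^{j(j+3)/2}$. Write $f^{(n)}=\sum_j\alpha_j\sigma_j$ and put $B=q^{2n}$. Since $(t^2;t)_k(-t^2;t)_k=(t^4)_k$, the inversion formula gives
\[
\alpha_j=(-1)^jt^{\binom j2}\frac{(1-t^{2j+3})(t^3;t)_j}{(1-t^3)(t;t)_j}\sum_{k=0}^j\frac{(t^{-j};t)_k(t^{j+3};t)_k(B)_k}{(t;t)_k(B;t)_k(t^4)_k}\,t^k.
\]
Andrews' $q$-analogue of Watson's sum \cite{Andrews76}, \cite[(II.17)]{GR} states that
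\[
\sum_{k=0}^j\frac{(t^{-j};t)_k(zt^j;t)_k(B)_k}{(t;t)_k(B;t)_k(zt)_k}\,t^k=
\begin{cases}0&\text{if $j$ is odd},\\[2pt]\dfrac{B^h(t)_h(zt/B)_h}{(zt)_h(Bt)_h}&\text{if }j=2h.\end{cases}
\]
We apply it with $z=t^3$; no denominator vanishes because $j\le2n$. Note that
\[
\frac{B^h}{(Bt)_h}=(-1)^ht^{-h^2}\frac{(t)_{n-h}}{(t)_n},\qquad(t^4/B)_h=\frac{(Q)_{n+h+1}}{(Q)_{n+1}}.
\]
Thus $\alpha_j=0$ for odd $j$, and
\begin{equation}\label{alpha}
\alpha_{2h}=(-1)^ht^{h(h-1)}\frac{(1-t^{4h+3})(t^3)_h(t)_{n-h}(Q)_{n+h+1}}{(1-t^3)(Q)_h(t)_n(Q)_{n+1}}.
\end{equation}

It remains to compute $\cF\sigma_{2h}$. By Lemma \ref{intertwine}, the sequence
\[
v(k)=\frac{(\cF\sigma_{2h})_k}{(t;t)_k}=\sum_a\frac{(-t)^a\sigma_{2h}(a)}{(t;t)_{k-a}}
\]
is an eigenvector of $\cT$ with eigenvalue $\omega_{2h}$. By Lemma \ref{split}, so is $[\varepsilon_h,0]$, where $\varepsilon_h(k)=1/((Q)_{k-h}(t^5)_{k+h})$. The operator $\cT$ is triangular with distinct diagonal entries, so these two eigenvectors are proportional. Their entries at $2h$ are
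\[
\frac{Q^h(t;t)_{2h}(-t^2;t)_{2h}}{(t^4;t)_{4h}}=\frac{Q^h(1-t)}{(1-t^{2h+1})(t^5)_{2h}}\qquad\text{and}\qquad\frac{1-Q^{h+1}}{(t^5)_{2h}}.
\]
Hence
\begin{equation}\label{Fsigma}
(\cF\sigma_{2h})_{2n}=\frac{Q^h(1-t)}{(1-t^{2h+1})(1-Q^{h+1})}\cdot\frac{(t)_n(Q)_{n+1}}{(Q)_{n-h}(t^5)_{n+h}}.
\end{equation}
The product of \eqref{alpha} and \eqref{Fsigma} is $w_{n,h}$. Since $\omega_{2h}^c=t^{ch(2h+3)}$, the proposition follows from \eqref{lie}.\qed

\subsection{Derangements: proof of Theorem \ref{gsp} and Corollary \ref{abvar}}
The multiplier of a uniform element of $\GSp_{2m}(\OO)$ is uniform in $\OO^\times$. So $c=0$ with probability $(q-2)/(q-1)$, and each value $c\ge1$ has probability $t^c$. Moreover,
\[
\sum_{c\ge1}t^{c}\,t^{ch(2h+3)}=\frac1{q^{(h+1)(2h+1)}-1}.
\]
Averaging Proposition \ref{coset} over $\nu$ and using Theorem \ref{adic}(1) gives $F_m(q)$.

For the limit, note that the $w_{n,h}$ are bounded uniformly in $n$ and $h$. For fixed $h$ and $i$,
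\[
\lim_{n\to\infty}w_{n,h}=(1-t)\frac{(-1)^ht^{h(h+1)}(1-t^{4h+3})(t)_h}{(Q)_{h+1}},\qquad
\lim_{m\to\infty}\gamma_{m,m-i}=\frac{(-1)^iQ^{\binom{i+1}2}}{(Q)_i(Q)_\infty}.
\]
By Euler's identity, the second limit sums to $1$ over $i\ge0$. Since $|\gamma_{m,m-i}|\le Q^{\binom{i+1}2}/(Q)_\infty^2$, dominated convergence completes the proof of Theorem \ref{gsp}.

Finally, by \cite[Theorem 3.2]{JR}, the density in Corollary \ref{abvar} exists and equals the Haar measure of the set of Galois elements that fix an end of the tree of division points. Under our hypothesis, these are the elements of $\AGSp_{2m}(\Z_\ell)$ with a fixed point on $\Z_\ell^{2m}$. Their measure is $F_m(\ell)$ by Theorem \ref{gsp}.\qed

\end{document}
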